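\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{expl}{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rees}{Rees}
\DeclareMathOperator{\codim}{codim}
\def\im{{\mathfrak{m}}}
\def\iq{{\mathfrak{q}}}
\def\ks{{\mathfrak{KS}}}
\def\E{{\mathcal{E}}}
\def\PP{{\mathbb{P}}}

\title{Equations of Rees algebras below the threshold degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be generated by $n+1$ general forms of degree $d$ in $n$ variables, in characteristic zero. Bus\'e, Chardin and Simis described the nonlinear equations of the Rees algebra of $I$ in half of the degrees where they occur. We study the other half. To each power $I^t$ we attach an explicit threshold degree. We prove that $I^t$ has the Hilbert function predicted by a dimension count outside a window around this degree, whose width is polynomial in $t$ and $\log d$. For each $t$, this gives the regularity of $I^t$ and the bidegrees of the minimal equations of degree $t$ up to $O(\log^2 d)$. It also determines the Hilbert function of all but a vanishing proportion of the graded parts of the Rees algebra. In the lowest degrees, a second argument locates the first equation asymptotically.
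\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $R:=k[X_1,\ldots,X_n]$, with $n\geq 3$. Let $I\subset R$ be generated by $n+1$ general forms $f_0,\ldots,f_n$ of degree $d\geq 2$. These forms parameterize a hypersurface in $\PP^n$, and $\rees_R(I)$ is the coordinate ring of the graph of the parameterization. Write $\rees_R(I)=S/J$ with $S:=R[T_0,\ldots,T_n]$. An element of $S$ has bidegree $(\mu,t)$ if it has degree $\mu$ in the $X_i$'s and $t$ in the $T_i$'s. The elements of $J$ are the moving hypersurfaces used in implicitization \cite{CGZ00,BJ03}, and a basic problem is to find in which bidegrees they occur.

Bus\'e, Chardin and Simis \cite{BCS10} resolved the $k[T_0,\ldots,T_n]$-module $\rees_R(I)_\mu$ for all $\mu$ at least equal to a \emph{threshold degree}. For general forms this degree is $\lfloor (n-1)(d-1)/2\rfloor$, by a theorem of Stanley \cite{Sta80}. Since nonlinear equations occur for $\mu<(n-1)(d-1)$, half of the relevant degrees were left open.

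Below the threshold, the equations depend on the Hilbert functions of all the powers of $I$, not just on that of $I$. These functions were studied by Boij, Fr\"oberg and Lundqvist \cite{BFL18} in connection with the weak Lefschetz property. Finding them is a question of the same kind as Fr\"oberg's conjecture (see \cite{BDL26} for recent progress on the latter). The regularity of $I^t$ for $t\gg0$ is governed by the fibers of the parameterization \cite{EH10}, and \cite{EU12} studies how this stable behavior sets in. Much is known about $J$ in two variables (see \cite{Cox08,KPU17}). In three or more variables, we know of no earlier result that locates the first equations of a given degree $t\geq2$, even asymptotically in $d$.

Section 2 contains the main result (Theorem~\ref{thm:main}). A dimension count attaches to each $t\geq1$ an explicit integer $\mu_t$, where $\mu_1$ is the threshold degree of \cite{BCS10}. We prove that, with $w_t:=(2t)^c\log^2(2d)$ and $c$ depending only on $n$,
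\begin{itemize}
\item for $\mu\leq\mu_t-w_t$, every equation of bidegree $(\mu,t)$ is a consequence of the Koszul relations $f_iT_j-f_jT_i$;
\item for $\mu\geq\mu_t+w_t$, the ideal $I^t$ contains every form of degree $td+\mu$.
\end{itemize}
In both ranges this gives the Hilbert function of $I^t$ exactly.

The proof has three steps. We first express the problem as the maximal rank of a map that depends linearly on $f_0$. We then show that, for general $f_0$, the kernel of this map gives rise to an increasing chain of submodules whose multiples stay inside the image. Finally, we show that this chain grows geometrically. The chain is a graded version of the Wong sequences used to compare commutative and noncommutative rank \cite{FR04,IKQS15,BJP18}, and its first step is the classical differentiation of a kernel at a general point. Here the module structure allows us to control all the steps, at the cost of raising the degree. The growth estimate rests on the theorem of Clements and Lindstr\"om \cite{CL69}.

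Section 3 draws the consequences for a fixed power. We obtain
$$\reg(I^t)=(t+\beta_t)d+O(\log^2d)$$
for explicit algebraic numbers $\beta_1>\beta_2>\cdots$. All minimal equations of degree $t\geq2$ have degree $\beta_td+O(\log^2 d)$ in the $X_i$'s.

Theorem~\ref{thm:main} is empty once $t$ exceeds a certain power of $d$, which corresponds to small values of $\mu$. Section 4 deals with these values by a degeneration and Hirschowitz's Horace method \cite{Hir85}. It shows that the dimension count predicts asymptotically the degree of the first equation (Theorem~\ref{thm:small}).

Section 5 returns to implicitization. For all but $O(d^{1-\eta})$ values of $\mu$, where $\eta>0$ depends on $n$, we determine the Hilbert function of $\rees_R(I)_\mu$ and obtain a matrix representation of the hypersurface. We do not determine the Hilbert function inside the windows, where the dimension count can in fact fail (Remark~\ref{rem:window}).

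\section{The main theorem}

Set $m:=n-1$, $\im:=(X_1,\ldots,X_n)$ and $R':=k[T_0,\ldots,T_n]$, and let $b_j:=\dim R'_j=\binom{j+n}{n}$. For the moment $f_0$ is arbitrary, and we only assume that $f_1,\ldots,f_n$ is a regular sequence. Let $\ks\subset J$ be the ideal generated by the $f_iT_j-f_jT_i$, and set $\E:=J/\ks$.

Let $C:=R/(f_1,\ldots,f_n)$. Its Hilbert function $h$ is given by the coefficients of $(1+z+\cdots+z^{d-1})^n$. It is symmetric, log-concave, and positive exactly on $[0,\sigma]$, where $\sigma:=n(d-1)$. Counting monomials with all exponents less than $d$ gives
\begin{equation}\label{eq:h}
\sum_{l\in\mathbb Z}h(s+ld)=d^m,\qquad |h(s+1)-h(s)|\leq d^{m-1},
\end{equation}
and, for $s\geq0$,
\begin{equation}\label{eq:ratio}
(s+1)h(s+1)\leq(s+n)h(s).
\end{equation}
Moreover, uniformly in $s$,
\begin{equation}\label{eq:B}
h(s)=d^mB(s/d)+O(d^{m-1}),\qquad B(x):=\frac1{m!}\sum_{j=0}^n(-1)^j\binom nj\max\{x-j,0\}^m.
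\end{equation}
The function $B$ is the $n$-fold convolution of the indicator function of $[0,1]$. It is of class $C^1$, log-concave, and positive exactly on $(0,n)$. On each unit interval in $[0,n]$ with integer endpoints it is a nonconstant polynomial, so $\log B$ is strictly concave on $(0,n)$.

\begin{defn}
For $t\geq1$, set
\begin{equation}\label{eq:chi}
\chi_t(\mu):=\sum_{l=1}^t\binom{t-l+m}{m}\bigl(h(\mu+ld)-h(\mu)\bigr).
\end{equation}
The \emph{$t$-th threshold degree} $\mu_t$ is the least $\mu\geq0$ such that $\chi_t(\mu)\leq0$.
\end{defn}

Since $h$ is symmetric and unimodal, $\mu_t\leq\lceil(\sigma-d)/2\rceil=\lfloor m(d-1)/2\rfloor$. Equality holds for $t=1$ because $h$ is strictly increasing up to $\sigma/2$ \cite{RRR91}.

\subsection{A linear presentation}

Fix $t\geq1$. Let $Y$ be a new variable of degree $d$, and set
$$\iq:=(Y,f_1,\ldots,f_n)\subset R[Y],\qquad M:=\bigl(R[Y]/\iq^t\bigr)\bigl((t-1)d\bigr).$$
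Let $\Phi$ denote multiplication by $Y-f_0$ on $M$.

For $\alpha\in\mathbb N^{n+1}$ with $|\alpha|<t$, call $l(\alpha):=t-1-|\alpha|$ the \emph{level} of $\alpha$. Order these exponents by total degree and then lexicographically. Let $M^{\geq\alpha}$ be the submodule generated by the $Y^{\alpha'_0}f_1^{\alpha'_1}\cdots f_n^{\alpha'_n}$ with $\alpha'\geq\alpha$. As $\iq$ is a complete intersection, $M^{\geq\alpha}/M^{>\alpha}\simeq C(l(\alpha)d)$. Hence
\begin{equation}\label{eq:dimM}
\dim M_\mu=\sum_{l=0}^{t-1}b_{t-1-l}\,h(\mu+ld)\leq t^nd^m,\qquad \dim M_{\mu+d}-\dim M_\mu=\chi_t(\mu).
\end{equation}

For a subspace $V\subset M_\mu$, let $V_\alpha\subset C_{\mu+l(\alpha)d}$ be the image of $V\cap M^{\geq\alpha}$, so that $\dim V=\sum_\alpha\dim V_\alpha$. Set
$$V^+:=YV+R_dV=\Phi V+R_dV\subset M_{\mu+d}.$$
Denote by $e_0,\ldots,e_n$ the standard basis of $\mathbb N^{n+1}$. Since $f_1,\ldots,f_n\in R_d$, we have
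\begin{equation}\label{eq:incl}
C_jV_\alpha\subset(R_jV)_\alpha,\qquad V_\alpha\subset(V^+)_{\alpha+e_i}\quad\text{if } l(\alpha)\geq1.
\end{equation}

\begin{lem}\label{lem:exact}
For every $\mu\geq0$ there is an exact sequence
$$0\to\E_{\mu,t}\to M_\mu\xrightarrow{\ \Phi\ }M_{\mu+d}\to(R/I^t)_{td+\mu}\to0.$$
In particular,
\begin{equation}\label{eq:euler}
\dim(R/I^t)_{td+\mu}-\dim\E_{\mu,t}=\chi_t(\mu).
\end{equation}
Moreover, if $\E_{\mu,t}\neq0$ and $\mu<\sigma$, then $\E_{\mu+1,t}\neq0$.
\end{lem}

\begin{proof}
The Rees algebra of $\iq$ is defined by the Koszul relations. Setting $Y=f_0$ therefore identifies $\iq^t/(Y-f_0)\iq^t$ with the part of $S/\ks$ of degree $t$ in the $T_i$'s. Now apply the snake lemma to multiplication by $Y-f_0$ on $0\to\iq^t\to R[Y]\to R[Y]/\iq^t\to0$.

As an $R$-module, $R[Y]/\iq^t$ is the direct sum of the $Y^{t-i}R/(f_1,\ldots,f_n)^i$ for $1\leq i\leq t$. By the Eagon--Northcott resolution, the socle of $R/(f_1,\ldots,f_n)^i$ lies in degree $\sigma+(i-1)d$. So the socle of the $R$-module $M$ lies in degree $\sigma$, which gives the last assertion.
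\end{proof}

For $0\leq\mu<d$ there are no Koszul relations, and \eqref{eq:euler} yields
\begin{equation}\label{eq:chismall}
\chi_t(\mu)=\binom{td+\mu+m}{m}-\binom{t+n}{n}\binom{\mu+m}{m}.
\end{equation}

\subsection{Multiplication by a general form}

The next result holds for any graded $R$-module of finite length with an endomorphism $Y$ of degree $d$.

\begin{prop}\label{prop:wong}
Choose $f_0\in R_d$ so that, in every degree, $\Phi=Y-f_0$ has the largest rank among all the maps $Y-f$ with $f\in R_d$. Define submodules of $M$ by
$$U_0:=\ker\Phi,\qquad U_{j+1}:=\Phi^{-1}\bigl(\Phi U_j+\im^{d+j}U_j\bigr).$$
Then $\im^{d+j}U_j\subset\Phi M$ for every $j\geq0$.
\end{prop}

\begin{proof}
Let $z\in U_0$ be homogeneous and let $\ell\in R_1$. By the choice of $f_0$, the rank of $\Phi-\tau\ell^d$ does not drop at $\tau=0$. So $z$ extends to a power series $\sum z_i\tau^i$ in the kernel of this map. In other words,
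\begin{equation}\label{eq:series}
z_0=z,\qquad \Phi z_{i+1}=\ell^dz_i\quad(i\geq0).
\end{equation}
Since the $\ell^d$ span $R_d$, this proves the case $j=0$.

Assume the assertion up to $j$, and set $U_{-1}:=0$. For $i\leq j$ there is a surjective $R$-linear map
$$\im^{d+i}\otimes_RU_i/U_{i-1}\to U_{i+1}/U_i,\qquad g\otimes u\mapsto\Phi^{-1}(gu).$$
It is well defined because $\ker\Phi\subset U_i$ and $\im^{d+i}U_{i-1}\subset\Phi U_i$. Multiplication also defines a map $\im^{d+j}\otimes_RU_{j+1}/U_j\to M/\Phi M$. Composing all these maps, we get
$$\Psi:E\otimes_RU_0\to M/\Phi M,\qquad E:=\im^{d+j}\otimes_R\im^{d+j}\otimes_R\im^{d+j-1}\otimes_R\cdots\otimes_R\im^d.$$
The image of $\Psi$ is the image of $\im^{d+j}U_{j+1}$. We have to show that $\im$ annihilates it.

Let $\ell^E\in E$ denote $\ell^{d+j}\otimes\ell^{d+j}\otimes\ell^{d+j-1}\otimes\cdots\otimes\ell^d$. With the notation of \eqref{eq:series}, set $v_i:=\ell^{i(i-1)/2}z_i$. Then $\Phi v_{i+1}=\ell^{d+i}v_i$, so $\Psi(\ell^E\otimes z)$ is the class of $\ell^{d+j}v_{j+1}$. This element is a multiple of $\ell^dz_{j+1}=\Phi z_{j+2}$. Therefore $\Psi(\ell^E\otimes z)=0$.

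It remains to see that the elements $\ell\cdot\ell^E$ generate $\im E$. The module $E$ is generated in a single degree $a$, and $E_{a+1}$ is spanned by elements $X_i\cdot(g_1\otimes g_2\otimes\cdots)$ in which the $g$'s are monomials. In such an element, $X_i$ can be exchanged with any variable dividing any of the $g$'s. These exchanges generate all permutations of the $a+1$ linear factors, so the element depends only on the product $X_ig_1g_2\cdots$. Thus multiplication is an isomorphism $E_{a+1}\to R_{a+1}$. As the powers $\ell^{a+1}$ span $R_{a+1}$, the proof is complete.
\end{proof}

\subsection{Growth of subspaces}

In this subsection we take $f_i=X_i^d$ for $1\leq i\leq n$. The \emph{density} of a subspace is its dimension divided by that of the ambient space. By convention, it is $1$ if the ambient space is zero.

We use the Clements--Lindstr\"om theorem \cite{CL69}. It says that among all sets of monomials of $C_s$ of a given cardinality, the lexicographic segment has the fewest nonzero multiples of degree $s+1$, and that these multiples again form a lexicographic segment.

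\begin{lem}\label{lem:shadow}
Let $s,e\geq0$ with $s+e\leq\sigma$. If $V\subset C_s$ has density $x$, then $C_eV\subset C_{s+e}$ has density at least
$$x+\frac e{nd}\min\{x,1-x\}.$$
\end{lem}

\begin{proof}
We use induction on the number of variables, the case of one variable being trivial. Passing to initial monomials and applying the theorem, we may assume that $V$ is a nonzero lexicographic segment.

Let $p_j$ and $p'_j$ be the proportions of monomials of $C_s$ and $C_{s+e}$ in which $X_1$ has exponent $j$. For some $u$, the segment $V$ consists of all monomials with exponent greater than $u$, together with a proportion $\xi>0$ of those with exponent $u$. Then $C_eV$ contains all monomials with exponent greater than $u$. By induction it also contains a proportion at least $\xi$ of those with exponent $u$. So the point whose coordinates are the densities of $V$ and $C_eV$ lies on or above the polygonal line with vertices
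$$\Bigl(\sum_{j\geq v}p_j,\ \sum_{j\geq v}p'_j\Bigr),\qquad v=d,d-1,\ldots,0.$$

This line joins $(0,0)$ to $(1,1)$. It is concave, because log-concavity of the Hilbert function in $n-1$ variables gives $p_ip'_j\geq p_jp'_i$ for $i<j$. The heights of its vertices above the diagonal add up to $\sum jp'_j-\sum jp_j=e/n$. Hence one vertex has height at least $e/(nd)$, and the assertion follows from concavity.
\end{proof}

For a subspace $V\subset M_\mu$, set
$$\omega(V):=\dim V/\codim V\in[0,\infty].$$

\begin{prop}\label{prop:growth}
There is a constant $c_0\geq2$, depending only on $n$, with the following property. Set $\gamma:=(2t)^{-c_0}$. If $d\geq1/\gamma$ and $|\mu-\mu_t|\leq\gamma d$, then $\gamma d\leq\mu\leq\sigma-d$, and
$$\omega(V^+)\geq(1+\gamma)\,\omega(V)\qquad\text{for every subspace }V\subset M_\mu.$$
\end{prop}

\begin{proof}
Write $h_l:=h(\mu+ld)$ and $\lambda:=\dim M_{\mu+d}/\dim M_\mu$.

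\emph{Step 1: numerical estimates.} We claim that there is $\epsilon\in(0,1)$, depending only on $n$, such that for all large $c_0$
\begin{equation}\label{eq:est}
h_0\geq\epsilon t^{-n}d^m,\qquad h_1\geq\epsilon d^m,\qquad h_0h_2\leq(1-\epsilon)h_1^2,\qquad\lambda\leq1+1/t.
\end{equation}
Since $1\leq 1+\mu_t/d\leq(n+1)/2$, formula \eqref{eq:B} bounds $h(\mu_t+d)/d^m$ below by a positive constant. The inequality $\chi_t(\mu_t)\leq0$ gives $t^nh(\mu_t)\geq h(\mu_t+d)$. By \eqref{eq:h}, replacing $\mu_t$ with $\mu$ changes each value of $h$ by at most $\gamma d^m$. This proves the first two inequalities.

It also shows that $\chi_t(\mu)\leq2t^n\gamma d^m$, and the fourth inequality follows because $\lambda-1=\chi_t(\mu)/\dim M_\mu$ and $\dim M_\mu\geq h_0$. The third follows from \eqref{eq:B}, since $B(x)B(x+2)/B(x+1)^2$ is continuous and less than $1$ on $[0,n/2-1/4]$. Finally, $h_0\leq(\mu+1)d^{m-1}$ gives $\mu\geq\gamma d$, and $h_1>0$ gives $\mu\leq\sigma-d$.

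In the rest of the proof, $A\prec A'$ means $A\leq(2t)^cA'$ for some $c$ that depends on $n$ but not on $c_0$.

\emph{Step 2: a coupling.} For $0\leq l<t$, set
$$p_l:=\frac{b_{t-1-l}\,h_l}{\dim M_\mu},\qquad q_l:=\frac{b_{t-1-l}\,h_{l+1}}{\dim M_{\mu+d}},$$
and set $p_t:=0$. By \eqref{eq:dimM}, both sequences have sum $1$. Define
$$G_l:=\sum_{i=l}^{t-1}(p_i-q_i),\qquad F_l:=p_l-G_l=q_l-G_{l+1},$$
so that $G_0=G_t=0$. We claim that
\begin{equation}\label{eq:flows}
F_l\geq q_l/t\quad(l\geq0),\qquad G_l\geq\epsilon p_0p_l/2\quad(l\geq1).
\end{equation}

For $j<t$ we have $b_{j-1}/b_j=j/(j+n)\leq(t-1)/(t+1)$. Together with $\lambda\leq1+1/t$, this gives $p_{i+1}\leq(1-1/t)q_i$. Hence $F_l=\sum_{i\geq l}(q_i-p_{i+1})\geq q_l/t$.

For the second inequality we may assume $p_l>0$. The ratios $r_i:=q_i/p_i=h_{i+1}/(\lambda h_i)$ are nonincreasing, and $r_1\leq(1-\epsilon)r_0$. Let $\rho$ be the mean of the $r_i$ for $i\geq l$, with weights $p_i$. Then $r_i\geq\rho$ for $i<l$, and $r_0\geq(1+\epsilon)\rho$. So $1=\sum p_ir_i\geq(1+\epsilon p_0)\rho$, and $G_l=(1-\rho)\sum_{i\geq l}p_i\geq\epsilon p_0p_l/2$. This proves \eqref{eq:flows}.

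For $\alpha$ of level $l$, define
$$\pi(\alpha,\alpha):=\frac{F_l}{b_{|\alpha|}},\qquad\pi(\alpha,\alpha+e_i):=\frac{G_l}{b_{|\alpha|}}\cdot\frac{\alpha_i+1}{|\alpha|+n+1}\quad(l\geq1),$$
and let $\pi$ vanish on all other pairs. Using $b_j=b_{j-1}(j+n)/j$, one finds
$$\sum_{\alpha'}\pi(\alpha,\alpha')=\frac{h_l}{\dim M_\mu},\qquad\sum_{\alpha'}\pi(\alpha',\alpha)=\frac{h_{l+1}}{\dim M_{\mu+d}}.$$
By \eqref{eq:dimM}, \eqref{eq:est} and \eqref{eq:flows},
\begin{equation}\label{eq:pi}
h_{l+1}\prec d^m\,\pi(\alpha,\alpha),\qquad h_l\prec d^m\,\pi(\alpha,\alpha+e_i)\quad(l\geq1).
\end{equation}

\emph{Step 3: comparison of densities.} Let $\xi$, $\eta$, $x_\alpha$, $y_\alpha$ be the densities of $V$, $V^+$, $V_\alpha$, $(V^+)_\alpha$. By Step 2,
$$\Delta:=\eta-\xi=\sum_{\alpha,\alpha'}\pi(\alpha,\alpha')(y_{\alpha'}-x_\alpha).$$
Every term is nonnegative, by \eqref{eq:incl} and Lemma~\ref{lem:shadow}. So for $\alpha$ of level $l$, \eqref{eq:pi} gives
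\begin{equation}\label{eq:terms}
h_{l+1}(y_\alpha-x_\alpha)\prec d^m\Delta,\qquad h_l(y_{\alpha+e_i}-x_\alpha)\prec d^m\Delta\quad(l\geq1).
\end{equation}
Apply the first inequality to $\alpha+e_i$ and compare with the second. We obtain
\begin{equation}\label{eq:edge}
h_l\,|x_\alpha-x_{\alpha+e_i}|\prec d^m\Delta\qquad(l\geq1).
\end{equation}

Let $\alpha^0:=(t-1)e_0$ and $x:=x_{\alpha^0}$. Any $\alpha$ of level $l$ can be joined to $\alpha^0$ by at most $3t$ steps $\pm e_i$: first descend to level $0$, and then move through levels $0$ and $1$. For each step, \eqref{eq:edge} holds with a weight $h_{l'}$, where $1\leq l'\leq\max\{l,1\}$. Since $h$ is unimodal and $h_l\leq d^m\prec h_1$, we have $h_l\prec h_{l'}$. Therefore $h_l|x_\alpha-x|\prec d^m\Delta$. Summing over $\alpha$ gives $|\xi-x|\prec\Delta$.

On the other hand, Lemma~\ref{lem:shadow} with $e=d$ and \eqref{eq:terms} give
$$\min\{x,1-x\}\leq n(y_{\alpha^0}-x)\prec\Delta.$$
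Hence $\min\{\xi,1-\xi\}\prec\Delta$. For large $c_0$ we conclude that $\eta\geq\xi+\gamma\xi(1-\xi)$, which implies $\eta/(1-\eta)\geq(1+\gamma)\xi/(1-\xi)$.
\end{proof}

\subsection{Maximal rank outside a window}

\begin{thm}\label{thm:main}
There is a constant $c$, depending only on $n$, with the following property. Let $I$ be generated by $n+1$ general forms of degree $d$, let $t\geq1$, and set $w_t:=(2t)^c\log^2(2d)$.
\begin{itemize}
\item[{\rm (i)}] If $0\leq\mu\leq\mu_t-w_t$, then $\E_{\mu,t}=0$ and $\dim(R/I^t)_{td+\mu}=\chi_t(\mu)$.
\item[{\rm (ii)}] If $\mu\geq\mu_t+w_t$, then $(R/I^t)_{td+\mu}=0$ and $\dim\E_{\mu,t}=-\chi_t(\mu)$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:euler}, each assertion says that $\dim(R/I^t)_{td+\mu}$ takes the least value allowed by that formula. This is an open condition. So we may take $f_i=X_i^d$ for $i\geq1$, and $f_0$ as in Proposition~\ref{prop:wong}.

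Let $\gamma$ be as in Proposition~\ref{prop:growth} and set $K:=\lceil8n\gamma^{-1}\log(3td)\rceil$. Choose $c$ so that $w_t\geq6nK^2/\gamma$ for all $d$ and $t$. If $6K^2>\gamma d$, then $w_t>nd$. In that case (i) is empty, and (ii) holds for all choices of the forms because $M_{\mu+d}=0$. Thus for a given $d$ only finitely many open conditions are involved, and we may assume $6K^2\leq\gamma d$.

Call an integer $\nu$ \emph{admissible} if the interval $[\nu,\nu+K^2]$ is contained in $[\mu_t-6K^2,\mu_t+6K^2]$ and is at distance at least $K^2$ from $\sigma+d\mathbb Z$. Since $d\geq24K^2$, there is an admissible $\nu$ with $\nu+K^2<\mu_t$, and there is one with $\nu\geq\mu_t$.

\emph{Claim. If $\nu$ is admissible and $\E_{\nu,t}\neq0$, then $(R/I^t)_{td+\nu+K^2}=0$.}

With the notation of Proposition~\ref{prop:wong}, set
$$V_j:=(U_j)_{\nu+\binom j2},\qquad W_j:=R_jV_j\subset M_{\nu+\binom{j+1}2}\qquad(0\leq j<K).$$
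For $\mu\in[\nu,\nu+K^2]$ and $l\geq0$, the degree $\mu+ld$ either exceeds $\sigma$ or lies in $[K^2,\sigma-K^2]$. Which case occurs does not depend on $\mu$. In the second case, \eqref{eq:ratio} and the symmetry of $h$ show that consecutive values of $h$ differ by a factor at most $1+n/K^2$. So, from the degree of $V_j$ to that of $W_j$, the dimension of each graded piece of the filtration of $M$ changes by a factor at most $e^{n/K}$. By \eqref{eq:incl} and Lemma~\ref{lem:shadow}, the density of $(W_j)_\alpha$ is at least that of $(V_j)_\alpha$. It follows that $\omega(W_j)\geq e^{-2n/K}\omega(V_j)$. As $K\geq8n/\gamma$, Proposition~\ref{prop:growth} gives
$$\omega(W_j^+)\geq(1+\gamma)e^{-\gamma/4}\,\omega(V_j)\geq(1+\gamma/2)\,\omega(V_j).$$

By Proposition~\ref{prop:wong},
$$W_j^+=\Phi W_j+R_dW_j\subset\Phi U_j+\im^{d+j}U_j\subset\Phi M.$$
So $V_{j+1}$ contains $\Phi^{-1}(W_j^+)$. The latter space has dimension at least $\dim W_j^+$ and codimension at most $\codim W_j^+$. Hence $\omega(V_{j+1})\geq\omega(W_j^+)$.

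Since $V_0\simeq\E_{\nu,t}$ is not zero, $\omega(V_0)\geq(td)^{-n}$ by \eqref{eq:dimM}. Therefore
$$\omega(W_{K-1}^+)\geq(1+\gamma/2)^K(td)^{-n}>(td)^n.$$
By \eqref{eq:dimM} again, this forces $W_{K-1}^+$ to have codimension zero. So $\Phi$ is onto in that degree, and $R/I^t$ vanishes in degree $td+\nu+\binom K2$, hence in all higher degrees. The claim is proved.

To prove (i), suppose that $\E_{\mu,t}\neq0$ for some $\mu\leq\mu_t-6K^2$. Choose an admissible $\nu$ with $\nu+K^2<\mu_t$. Then $\E_{\nu,t}\neq0$ by Lemma~\ref{lem:exact}. The claim and \eqref{eq:euler} give $\chi_t(\nu+K^2)\leq0$, against the definition of $\mu_t$.

To prove (ii), note that if $\E_{\mu_t,t}=0$, then $(R/I^t)_{td+\mu_t}=0$ by \eqref{eq:euler}. Otherwise, choose an admissible $\nu\geq\mu_t$. Then $\E_{\nu,t}\neq0$ by Lemma~\ref{lem:exact}, and the claim shows that $R/I^t$ vanishes in degree $td+\mu_t+6K^2$.
\end{proof}

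\begin{rem}\label{rem:window}
The window cannot be removed altogether. The image of the parameterization is a rational hypersurface of degree $d^m\geq n+1$, so it is singular and the parameterization is not an embedding. Hence $(R/I^t)_{td}\neq0$ for every $t$. On the other hand, the implicit equation shows that $\E_{0,t}\neq0$ for $t\geq d^m$.
\end{rem}

\begin{rem}
The choice $f_i=X_i^d$ was used only in Lemma~\ref{lem:shadow}. That lemma extends to every regular sequence for which the Eisenbud--Green--Harris conjecture holds. A proof of this conjecture in characteristic zero is given in the preprint \cite{OAI26}. Granting it, Theorem~\ref{thm:main} holds for an \emph{arbitrary} regular sequence $f_1,\ldots,f_n$ of degree $d$ and a general $f_0$. We do not use this below.
\end{rem}

\section{The case of a fixed power}

From now on the forms are general. In this section $n$ and $t$ are fixed, and $d$ grows.

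\subsection{Bounds for the threshold degrees}

Set
$$\psi_t(x):=\sum_{l=1}^t\binom{t-l+m}{m}\bigl(B(x+l)-B(x)\bigr).$$

\begin{prop}\label{prop:beta}
The function $\psi_t$ has a unique zero $\beta_t$ in $(0,m)$, and $\mu_t=\beta_td+O(1)$. One has $m/2=\beta_1>\beta_2>\cdots$. If $n=3$, or if $t\geq n!$, then
\begin{equation}\label{eq:beta}
\beta_t=\frac{t}{\binom{t+n}{n}^{1/m}-1}.
\end{equation}
\end{prop}

\begin{proof}
By strict log-concavity, $\psi_t/B$ has negative derivative on $(0,m)$. Also $\psi_t(0)>0\geq\psi_t(m/2)$. So $\psi_t$ has a unique zero in $(0,m)$, and this zero is simple. Since $\chi_t(\mu)=d^m\psi_t(\mu/d)+O(d^{m-1})$, we get $\mu_t=\beta_td+O(1)$. The symmetry of $B$ gives $\beta_1=m/2$.

Set $u_l:=B(\beta_t+l)-B(\beta_t)$. By strict log-concavity and $\psi_t(\beta_t)=0$, there is $L$ with $1\leq L\leq t$ such that $u_l\geq0$ for $l\leq L$ and $u_l<0$ for $l>L$. The ratios $r_l:=\binom{t+1-l+m}{m}/\binom{t-l+m}{m}$ increase with $l$. Hence
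$$\psi_{t+1}(\beta_t)=\sum_{l=1}^t(r_l-r_L)\binom{t-l+m}{m}u_l+u_{t+1}<0,$$
and so $\beta_{t+1}<\beta_t$.

Finally, \eqref{eq:chismall} shows that $m!\,\psi_t(x)=(t+x)^m-\binom{t+n}{n}x^m$ on $[0,1]$. This gives \eqref{eq:beta} whenever $\binom{t+n}{n}\geq(t+1)^m$, which holds in the stated cases.
\end{proof}

\subsection{Regularity and minimal equations}

\begin{cor}\label{cor:reg}
One has $td+\mu_t\leq\reg(I^t)\leq td+\mu_t+\lceil w_t\rceil$. In particular,
$$\reg(I^t)=(t+\beta_t)d+O(\log^2d).$$
\end{cor}

\begin{proof}
The regularity of $I^t$ is the least degree in which $R/I^t$ vanishes. Apply \eqref{eq:euler}, Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:beta}.
\end{proof}

\begin{cor}\label{cor:gens}
Let $t\geq2$. Every minimal generator of $J$ of bidegree $(\mu,t)$ satisfies
$$\mu=\beta_td+O(\log^2d).$$
Such generators exist for all large $d$.
\end{cor}

\begin{proof}
The ideal $\ks$ is generated in degree $1$ in the $T_i$'s. So a minimal generator of bidegree $(\mu,t)$ is nonzero in $\E_{\mu,t}$, and $\mu>\mu_t-w_t$ by Theorem~\ref{thm:main}(i). It is also a minimal syzygy of the products of $t$ of the $f_i$'s. Hence $td+\mu\leq\reg(I^t)+1$, and Corollary~\ref{cor:reg} applies.

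For existence, fix $x$ with $\beta_t<x<\beta_{t-1}$ and let $\mu:=\lfloor xd\rfloor$. For large $d$ we have $\chi_t(\mu)<0$, so $\E_{\mu,t}\neq0$. By Theorem~\ref{thm:main}(i), $\E_{\mu',j}=0$ for $\mu'\leq\mu$ and $j<t$. So $J$ has a minimal generator of degree $t$ in the $T_i$'s.
\end{proof}

\section{The case of small degrees}

We now allow $t$ to be arbitrarily large and look for the first equation of a given degree $\mu<d$ in the $X_i$'s. We begin with an interpolation lemma.

\begin{lem}\label{lem:horace}
Let $n,b,e\geq1$ and $t\geq0$, and let $V$ be a vector space with $\dim V\leq nb$. Let $v_1,\ldots,v_D$ be linear forms on $V$, any $\dim V$ of which are independent, where $D\geq b(\lfloor t/e\rfloor+n)$. Let $L_1,\ldots,L_D$ be general linear forms in $T_0,\ldots,T_n$. If $P\in V\otimes R'_t$ is such that $L_i^e$ divides $v_i(P)$ for all $i$, then $P=0$.
\end{lem}

\begin{proof}
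We use induction on $n$ and $t$. The condition on the $L_i$'s is open, so we may take $L_1=\cdots=L_b=T_n$ and keep the others general. Suppose $P\neq0$, and write $P=T_n^jQ$ with $Q$ not divisible by $T_n$.

If $j\geq e$, then $P/T_n^e$ satisfies the conditions for $i>b$. This contradicts the case of degree $t-e$.

If $j<e$, then $Q$ modulo $T_n$ is a nonzero element of $V'\otimes k[T_0,\ldots,T_{n-1}]_{t-j}$, where $V':=\bigcap_{i\leq b}\ker v_i$ has dimension at most $(n-1)b$. For $n=1$ this is absurd. For $n>1$, this element satisfies the conditions for $i>b$, which contradicts the case of $n-1$.
\end{proof}

\begin{thm}\label{thm:small}
Let $1\leq\mu<d$ and $N:=\binom{\mu+m}{m}$. Let $t(\mu)$ be the least $t$ such that $J_{\mu,t}\neq0$. There is a constant $c'$, depending only on $n$, such that
$$\Bigl(1-c'(\mu/d)^{m/n}\Bigr)\frac{d^m}{\lceil N/n\rceil}\ \leq\ t(\mu)\ \leq\ \frac{nd^m}{N}.$$
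In particular $t(\mu)\sim nd^m/N$ when $\mu/d\to0$, provided that $\mu\to\infty$ or that $n$ divides $N$.
\end{thm}

\begin{proof}
Since $td+\mu+i<d(t+1+i)$ for $i\geq1$, formula \eqref{eq:chismall} shows that
\begin{equation}\label{eq:count}
\chi_t(\mu)<0\qquad\text{whenever }\ N(t+1)\geq nd^m.
\end{equation}
This gives the upper bound.

For the lower bound, set $\epsilon:=(\mu/d)^{m/n}$. We may assume that $\epsilon$ is smaller than a constant depending on $n$. Set
$$a:=\lceil\epsilon d\rceil,\qquad\delta:=\lfloor d/a\rfloor-m,\qquad e:=\delta^m,\qquad b:=\lceil N/n\rceil.$$
Then $a>\mu$, $a\delta\geq(1-2n\epsilon)d$, and $nb\leq2^n\mu^m\leq2^n\epsilon a^m$. Suppose that
$$t\leq(1-2^n\epsilon)(1-2n\epsilon)^m\,d^m/b.$$
Then $b(t/e+n)\leq a^m$. We show that $J_{\mu,t}=0$.

Let $Z\subset\PP^m$ be the set of $a^m$ points defined by general forms $g_1,\ldots,g_m$ of degree $a$. We work in the chart $X_n=1$, which contains $Z$. No form of degree $\mu$ vanishes on $Z$. By the uniform position theorem \cite[Chapter III, \S1]{ACGH85}, all subsets of $Z$ of the same cardinality impose the same number of conditions on $R_\mu$. So Lemma~\ref{lem:horace} applies to $V=R_\mu$ and to the evaluations at the points of $Z$.

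A general map $\PP^m\to\PP^n$ given by forms of degree $\delta$ has as its image an irreducible hypersurface of degree $e$. The closure of the $\mathrm{GL}_{n+1}$-orbit of such a hypersurface contains all $e$-fold hyperplanes. By the lemma and semicontinuity, we can therefore choose such a map $F_z$ for each $z\in Z$, with implicit equation $H_z$, so that the following holds:
\begin{equation}\label{eq:noP}
\text{if $P\in S_{\mu,t}$ and $H_z$ divides $P(z,T)$ for all $z\in Z$, then $P=0$.}
\end{equation}

Write the components of $F_z$ as polynomials $F_{z,i}(y_1,\ldots,y_m)$ of degree at most $\delta$. Since $d-a\delta\geq m(a-1)$, the set $Z$ imposes independent conditions on forms of degree at least $d-a\delta$. So for $|\kappa|\leq\delta$ there is a form $u_{i,\kappa}$ of degree $d-a|\kappa|$ whose value at each $z\in Z$ is the coefficient of $y^\kappa$ in $F_{z,i}$. Consider the forms of degree $d$ over $k((\tau))$ given by
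$$f_i^\tau:=\sum_{|\kappa|\leq\delta}\tau^{-|\kappa|}u_{i,\kappa}\,g^\kappa\qquad(0\leq i\leq n).$$

If general forms had an equation of bidegree $(\mu,t)$, then the $f_i^\tau$ would have one too, say $P_\tau$. We may assume that $P_\tau$ has coefficients in $k[[\tau]]$ and that $P_0\neq0$. At each $z\in Z$ the $g_j$'s are local coordinates. So there is a point $x$ with coordinates in $k[y][[\tau]]$ such that $x\equiv z$ modulo $\tau$ and $g_j(x)=\tau y_j$ for all $j$. Then $f_i^\tau(x)\equiv F_{z,i}(y)$ modulo $\tau$. Reducing the identity $P_\tau(x,f^\tau(x))=0$ modulo $\tau$ gives $P_0(z,F_z(y))=0$. Thus $H_z$ divides $P_0(z,T)$ for every $z$, which contradicts \eqref{eq:noP}.
\end{proof}

\begin{expl}
Take $\mu=1$, so that $N=n$ and $t(1)\sim d^{n-1}$. If forms $G_1,\ldots,G_n$ of degree $t$ represent the inverse of the parameterization, then $X_1G_2-X_2G_1$ is a nonzero element of $J_{1,t}$. So the inverse of a general parameterization cannot be written with forms of degree less than $(1-o(1))d^{n-1}$.
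\end{expl}

\section{Application to matrix representations of hypersurfaces}

Let $\phi:\PP^m\to\PP^n$ be the parameterization. The $R'$-module $\rees_R(I)_\mu=\bigoplus_{j\geq0}(I^j)_{jd+\mu}$ is generated by $R_\mu$. So it has a minimal presentation matrix $\mathbb M_\mu$ with $\binom{\mu+m}{m}$ rows.

We say that $\mu$ is \emph{of order $t$} if $\mu\geq\mu_t+w_t$ and $\mu\leq\mu_j-w_j$ for all $j<t$. By Proposition~\ref{prop:beta}, for fixed $t\geq2$ and large $d$, this holds for all $\mu$ between $\beta_td$ and $\beta_{t-1}d$, apart from $O(\log^2d)$ values.

\begin{prop}\label{prop:matrix}
Let $\mu$ be of order $t$.
\begin{itemize}
\item[{\rm (i)}] For every $j\geq1$,
$$\dim\rees_R(I)_{\mu,j}=\binom{jd+\mu+m}{m}-\max\{\chi_j(\mu),0\}.$$
\item[{\rm (ii)}] Apart from Koszul relations, $\mathbb M_\mu$ has no column of degree less than $t$, exactly $-\chi_t(\mu)$ columns of degree $t$, and no column of degree greater than $\max\{t+1,n\}$.
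\item[{\rm (iii)}] The corank of $\mathbb M_\mu$ at a point $p\in\PP^n$ is the length of the fiber $\phi^{-1}(p)$. The greatest common divisor of the maximal minors of $\mathbb M_\mu$ is the implicit equation.
\end{itemize}
Moreover, there is $\eta>0$, depending only on $n$, such that all but $O(d^{1-\eta})$ integers $\mu\geq0$ are of order $t$ for some $t$.
\end{prop}

\begin{proof}
For $j<t$, assertion (i) is Theorem~\ref{thm:main}(i). By Theorem~\ref{thm:main}(ii), $(I^t)_{td+\mu}=R_{td+\mu}$. If $(I^j)_{jd+\mu}=R_{jd+\mu}$ for some $j\geq1$, then
$$R_{(j+1)d+\mu}=(I^j)_{jd}\,R_{d+\mu}\subset I_d\,R_{jd+\mu}=(I^{j+1})_{(j+1)d+\mu}.$$
So the equality holds for all $j\geq t$, and (i) follows from \eqref{eq:euler}.

Let $F:=\bigoplus_{j\in\mathbb Z}R_{jd+\mu}$. This is a Cohen--Macaulay $R'$-module of dimension $n$, whose top local cohomology module vanishes in nonnegative degrees. The quotient $F/\rees_R(I)_\mu$ has finite length and vanishes in degrees at least $t$. Therefore $\rees_R(I)_\mu$ has regularity at most $\max\{t,n-1\}$, and its relations have degree at most $\max\{t+1,n\}$. The rest of (ii) is Theorem~\ref{thm:main}. The sheaf associated to $\rees_R(I)_\mu$ is $\phi_*\mathcal O(\mu)$. This gives (iii), since $\phi$ is finite and birational onto its image.

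For the last assertion, let $\theta:=\lfloor d^{1/(2c+2)}\rfloor$, where $c\geq1$ is the constant of Theorem~\ref{thm:main}. Suppose that $\mu\geq\mu_\theta+w_\theta$ and that $|\mu-\mu_j|\geq w_j$ for all $j\leq\theta$. Then $\mu$ is of order $t$, where $t$ is the least integer with $\mu\geq\mu_t+w_t$. By \eqref{eq:count}, $\mu_\theta=O(d\,\theta^{-1/m})$. So the number of excluded integers is
$$O\bigl(d\,\theta^{-1/m}+\theta w_\theta\bigr)=O\bigl(d^{\,1-1/(m(2c+2))}+d^{1/2}\log^2d\bigr).\qedhere$$
\end{proof}

The smallest matrix of \cite{BCS10} has about $(md/2)^m/m!$ rows. Taking $\mu=\mu_t+\lceil w_t\rceil$ gives a matrix with about $(\beta_td)^m/m!$ rows. For large $t$ this number is close to $nd^m/t$, by \eqref{eq:beta}.

\begin{expl}
Let $n=3$, the case of triangular surfaces. Then
$$\beta_1=1,\qquad\beta_2=\frac2{\sqrt{10}-1}\approx0.925,\qquad\beta_3=\frac3{\sqrt{20}-1}\approx0.864.$$
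The method of moving planes and quadrics \cite{CGZ00} works in degree $\mu_1=d-1$, and there are no moving planes in lower degree. Up to $O(\log^2d)$, moving quadrics persist down to degree $\beta_2d$, and moving cubics down to degree $\beta_3d$. If $\mu$ is of order $t\geq2$, the surface is represented by a matrix filled only with moving surfaces of degrees $t$ and $t+1$.
\end{expl}

\begin{expl}
Let $n=4$, so that $\beta_1=3/2$. On the interval $[1,2]$ one has
$$6\psi_2(x)=4(3-x)^3-15(2-x)^3-5x^3+20(x-1)^3.$$
This gives $\beta_2\approx1.42$. So for five general quaternary forms of large degree, the minimal quadratic equations of the Rees algebra have degree about $1.42\,d$ in the $X_i$'s, and $\reg(I^2)$ is about $3.42\,d$.
\end{expl}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of algebraic curves, Volume I}.
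\newblock Springer, New York, 1985.

\bibitem[BCS10]{BCS10}
L.~Bus\'e, M.~Chardin, and A.~Simis.
\newblock Elimination and nonlinear equations of Rees algebras. With an appendix by J.~Oesterl\'e.
\newblock {\em J. Algebra}, 324 (2010), 1314--1333.

\bibitem[BDL26]{BDL26}
M.~Boij, E.~Dannetun, and S.~Lundqvist.
\newblock Independence of generic forms and the Fr\"oberg conjecture.
\newblock Preprint, arXiv:2605.03872, 2026.

\bibitem[BFL18]{BFL18}
M.~Boij, R.~Fr\"oberg, and S.~Lundqvist.
\newblock Powers of generic ideals and the weak Lefschetz property for powers of some monomial ideals.
\newblock {\em J. Algebra}, 495 (2018), 1--14.

\bibitem[BJ03]{BJ03}
L.~Bus\'e and J.-P. Jouanolou.
\newblock On the closed image of a rational map and the implicitization problem.
\newblock {\em J. Algebra}, 265 (2003), 312--357.

\bibitem[BJP18]{BJP18}
M.~Bl\"aser, G.~Jindal, and A.~Pandey.
\newblock A deterministic PTAS for the commutative rank of matrix spaces.
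\newblock {\em Theory Comput.}, 14 (2018).

\bibitem[CGZ00]{CGZ00}
D.~Cox, R.~Goldman, and M.~Zhang.
\newblock On the validity of implicitization by moving quadrics of rational surfaces with no base points.
\newblock {\em J. Symbolic Comput.}, 29 (2000), 419--440.

\bibitem[CL69]{CL69}
G.~F. Clements and B.~Lindstr\"om.
\newblock A generalization of a combinatorial theorem of Macaulay.
\newblock {\em J. Combinatorial Theory}, 7 (1969), 230--238.

\bibitem[Cox08]{Cox08}
D.~Cox.
\newblock The moving curve ideal and the Rees algebra.
\newblock {\em Theoret. Comput. Sci.}, 392 (2008), 23--36.

\bibitem[EH10]{EH10}
D.~Eisenbud and J.~Harris.
\newblock Powers of ideals and fibers of morphisms.
\newblock {\em Math. Res. Lett.}, 17 (2010), 267--273.

\bibitem[EU12]{EU12}
D.~Eisenbud and B.~Ulrich.
\newblock Notes on regularity stabilization.
\newblock {\em Proc. Amer. Math. Soc.}, 140 (2012), 1221--1232.

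\bibitem[FR04]{FR04}
M.~Fortin and C.~Reutenauer.
\newblock Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
\newblock {\em S\'em. Lothar. Combin.}, 52 (2004).

\bibitem[Hir85]{Hir85}
A.~Hirschowitz.
\newblock La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables.
\newblock {\em Manuscripta Math.}, 50 (1985), 337--388.

\bibitem[IKQS15]{IKQS15}
G.~Ivanyos, M.~Karpinski, Y.~Qiao, and M.~Santha.
\newblock Generalized Wong sequences and their applications to Edmonds' problems.
\newblock {\em J. Comput. System Sci.}, 81 (2015), 1373--1386.

\bibitem[KPU17]{KPU17}
A.~Kustin, C.~Polini, and B.~Ulrich.
\newblock The bi-graded structure of symmetric algebras with applications to Rees rings.
\newblock {\em J. Algebra}, 469 (2017), 188--250.

\bibitem[OAI26]{OAI26}
OpenAI.
\newblock Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture.
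\newblock Preprint, github.com/openai/math, 2026.

\bibitem[RRR91]{RRR91}
L.~Reid, L.~G. Roberts, and M.~Roitman.
\newblock On complete intersections and their Hilbert functions.
\newblock {\em Canad. Math. Bull.}, 34 (1991), 525--535.

\bibitem[Sta80]{Sta80}
R.~P. Stanley.
\newblock Weyl groups, the hard Lefschetz theorem, and the Sperner property.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 1 (1980), 168--184.

\end{thebibliography}

\end{document}
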